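\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CD}{\mathrm{CD}}

\title{Sharp Sobolev inequalities under a diameter bound via degree of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use a discrete notion of degree of freedom to find the best constant in the Sobolev inequality on spaces with non-negative Ricci curvature and given diameter. In dimension $n\geq 100$, the constant equals the Payne--Weinberger and Zhong--Yang bound $\pi^2/D^2$ for every exponent up to and including the critical one. The critical inequality with this constant is false in dimensions $3$ and $4$. In every dimension $n\geq2$, the constant is $\pi^2/D^2$ for exponents up to $(6n-2)/(3n-5)$. A sharp bound for the ground state energy of Schr\"odinger operators follows.
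\end{abstract}

\section{Introduction}

Let $q>2$ and $\lambda>0$. A compact metric space with a probability measure $\mu$ is said to satisfy the Sobolev inequality $S_q(\lambda)$ if
\[
\frac{\lambda}{q-2}\Big(\|f\|_{L^q(\mu)}^2-\|f\|_{L^2(\mu)}^2\Big)\leq \int|\nabla f|^2\,d\mu\qquad\text{for all Lipschitz } f.
\]
Testing with $f=1+\epsilon g$ shows that $\lambda$ is at most the spectral gap. We are interested in $\CD(0,N)$ spaces, that is, spaces of non-negative Ricci curvature and dimension at most $N$. They will always be essentially non-branching (see \cite{CM} for the definitions). This class contains closed Riemannian manifolds of dimension $n\leq N$ with $\mathrm{Ric}\geq0$, and convex bodies in $\R^n$, both with normalized volume. It also contains intervals carrying a density $J$ such that $J^{1/(N-1)}$ is concave. For $N>2$, the critical exponent is $2^*=\frac{2N}{N-2}$. Our aim is to compute
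\[
\alpha_q(N,D)=\sup\{\lambda:\ \text{every $\CD(0,N)$ space of diameter at most $D$ satisfies } S_q(\lambda)\}.
\]

The method is an extreme point argument. Fradelizi and Gu\'edon \cite{FG1,FG2} described the extreme points of sets of $s$-concave measures under linear constraints, and introduced the degree of freedom of a log-concave function for this purpose. Localization on the integers is due to Marsiglietti and Melbourne \cite{MM}. Aravinda \cite{Ar} and, independently, Jakimiuk, Murawski, Nayar and S\l obodianiuk \cite{JMNS} defined degrees of freedom for log-concave sequences. In \cite{Ar}, a count of these reduces an entropy-variance inequality to piecewise log-affine sequences, which are then examined directly. We follow this scheme for a different kind of concavity.

Write $\llbracket 0,L\rrbracket=\{0,1,\dots,L\}$ and let $0<\gamma\leq1$. A non-zero sequence $w\colon\llbracket0,L\rrbracket\to[0,\infty)$ is \emph{$\gamma$-concave} if its support is an interval of integers on which $w^\gamma$ is concave.

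\begin{defn}
The degree of freedom of a $\gamma$-concave sequence $w$ is the maximal number $k$ of linearly independent functions $W_1,\dots,W_k$ on its support such that $w(1+\sum_i\epsilon_iW_i)$ is $\gamma$-concave whenever all $|\epsilon_i|$ are small enough.
\end{defn}

The following is the counterpart of the structure theorem of \cite{Ar}.

\begin{theorem}\label{structure}
Let $k\geq1$. If a $\gamma$-concave sequence $w$ has at most $k+1$ degrees of freedom, then on its support $w^\gamma$ is the minimum of at most $k$ affine functions.
\end{theorem}

Let us review what is known about the Sobolev problem. When $\mathrm{Ric}\geq n-1$, the best constant is that of the sphere, by a theorem of Ilias \cite{Il} (see also \cite{Be,BV,BGL}). For non-compact manifolds with $\mathrm{Ric}\geq0$, the best constant in terms of the asymptotic volume ratio was found by Brendle \cite{Br} and by Balogh and Krist\'aly \cite{BK}. In the compact case with $\mathrm{Ric}\geq0$, the spectral gap is at least $\pi^2/D^2$. This is due to Payne and Weinberger \cite{PW} for convex bodies and to Zhong and Yang \cite{ZY} for manifolds. The corresponding Sobolev constant has remained undetermined.

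The closest earlier work is that of Cavalletti and Mondino \cite{CM}. Extending Klartag's needle decomposition \cite{Kl}, they showed that $\alpha_q(N,D)$ is an infimum over all admissible one-dimensional densities. They evaluated the analogous infimum only for positive curvature and maximal diameter. Calderon \cite{Ca} used extreme points to reduce such infima to model densities, and treated the Poincar\'e, $p$-Poincar\'e and logarithmic Sobolev inequalities. See \cite{NV} for the best Sobolev constant of a fixed space.

Explicit lower bounds on $\alpha_q(N,D)$ come from two sources, and neither is sharp. The first is to compare the isoperimetric profile with that of a sphere \cite{Il,BBG,Mi}. Testing this comparison on an interval shows that it cannot give more than $N(\int_0^\pi\sin^{N-1}t\,dt)^2/D^2$, which tends to $2\pi/D^2$ as $N\to\infty$. The second is the rigidity method of \cite{LV,DEL,DK}. It gives the spectral gap multiplied by a factor which is less than $1$ and vanishes at the critical exponent. Our main result is the following.

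\begin{theorem}\label{main}
If $N\geq100$ and $2<q\leq 2^*$, then $\alpha_q(N,D)=\pi^2/D^2$. In particular, let $\mu$ be the normalized volume of a closed manifold with $\mathrm{Ric}\geq0$, or of a convex body, of dimension $n\geq100$ and diameter $D$. Then
\begin{equation}\label{critical}
\|f\|_{L^{2n/(n-2)}(\mu)}^2\leq\|f\|_{L^2(\mu)}^2+\frac{4D^2}{(n-2)\pi^2}\int|\nabla f|^2\,d\mu .
\end{equation}
\end{theorem}

The constant in (\ref{critical}) is optimal in both classes, since the spectral gap of a thin flat torus or a thin box is arbitrarily close to $\pi^2/D^2$. Some restriction on the dimension is necessary, as the next result shows.

\begin{theorem}\label{low}
\begin{enumerate}[(i)]
\item If $N\geq2$ and $2<q\leq\frac{6N-2}{3N-5}$, then $\alpha_q(N,D)=\pi^2/D^2$.
\item For $n=3$ and $n=4$, inequality (\ref{critical}) fails for some convex body in $\R^n$.
\end{enumerate}
\end{theorem}

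Part (i) covers $q\leq10$ for surfaces and $q\leq4$ in dimension three. We do not determine the critical constant in dimensions $3\leq n\leq99$. There we only reduce it to a one-parameter family of measures (Proposition \ref{reduction}). The number $100$ is not optimized, and it would be interesting to find the first dimension in which (\ref{critical}) holds.

As in \cite{DELL}, a Sobolev inequality is dual to a spectral estimate. Theorem \ref{main} implies that, below an explicit threshold, a constant potential gives the lowest ground state energy among all potentials of the same $L^{N/2}$ norm.

\begin{theorem}\label{schrodinger}
Let $N\geq100$. On a $\CD(0,N)$ space of diameter at most $D$, let $W$ be a potential with $\tau:=\|W\|_{L^{N/2}(\mu)}\leq\frac{(N-2)\pi^2}{4D^2}$. Then for all Lipschitz $f$,
\[
\int|\nabla f|^2\,d\mu-\int Wf^2\,d\mu\geq-\tau\int f^2\,d\mu .
\]
The threshold for $\tau$ cannot be increased.
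\end{theorem}

The paper is arranged as follows. In Section \ref{S2}, we compute the degree of freedom of a $\gamma$-concave sequence and deduce Theorem \ref{structure}. In Section \ref{S3}, we use it to reduce the Sobolev inequality to truncated cones. These are treated in Section \ref{S4}, which contains the main new argument.

\section{Degree of freedom of $\gamma$-concave sequences}\label{S2}

Write $\Delta^2u(z)=u(z-1)-2u(z)+u(z+1)$. An interior point $z$ of the support of $w$ is called a \emph{corner} if $\Delta^2(w^\gamma)(z)<0$.

\begin{lemma}\label{count}
Let $w$ be $\gamma$-concave, with at least two points in its support and exactly $j$ corners. Then $w$ has $j+2$ degrees of freedom.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{structure}]
There is nothing to prove if the support is a point. Otherwise, Lemma \ref{count} gives $j+1\leq k$. A concave sequence with $j$ corners is the minimum of its $j+1$ affine pieces.
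\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
Put $u=w^\gamma$. Let $\mathcal E$ be the space of functions $h$ on the support such that $\Delta^2h=0$ at each interior point which is not a corner. Such a function can be freely prescribed at the corners and the two endpoints, and is determined by these values. Hence $\dim\mathcal E=j+2$.

If $h\in\mathcal E$ is small, then $u+h$ is positive and concave. Moreover,
\[
\big(w(1+h/u)\big)^\gamma=u^{1-\gamma}(u+h)^\gamma .
\]
The map $(x,y)\mapsto x^{1-\gamma}y^\gamma$ is concave and non-decreasing in each variable, so this sequence is concave. Letting $W_i=h_i/u$ for a basis $(h_i)$ of $\mathcal E$, we obtain $j+2$ degrees of freedom.

Conversely, suppose that $w(1+\epsilon W)$ is $\gamma$-concave for all small $\epsilon$ of either sign. At an interior point which is not a corner,
\[
0\geq\Delta^2\big(u(1+\epsilon W)^\gamma\big)=\gamma\epsilon\,\Delta^2(uW)+O(\epsilon^2).
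\]
Therefore $uW\in\mathcal E$, which gives the upper bound.
\end{proof}

\section{Sobolev \& Schr\"odinger inequalities}\label{S3}

We begin with the application.

\begin{proof}[Proof of Theorem \ref{schrodinger}]
By H\"older's inequality and Theorem \ref{main},
\[
\int Wf^2\,d\mu\leq\tau\|f\|_{2^*}^2\leq\tau\|f\|_2^2+\frac{4D^2\tau}{(N-2)\pi^2}\int|\nabla f|^2\,d\mu ,
\]
and the last coefficient is at most $1$. Conversely, suppose that the conclusion holds for all potentials of norm $\tau$. Choosing $W$ proportional to $|f|^{2^*-2}$ yields $S_{2^*}(4\tau/(N-2))$. Hence $4\tau/(N-2)\leq\pi^2/D^2$.
\end{proof}

\begin{remark}
Let $(M,g)$ be closed, of dimension $n\geq100$ and diameter $D$, with $\mathrm{Ric}\geq0$ and constant scalar curvature $S\leq(n-1)\pi^2/D^2$. Multiplying (\ref{critical}) by $S$ shows that $g$ minimizes the Yamabe functional in its conformal class.
\end{remark}

We turn to Theorems \ref{main} and \ref{low}. By scaling, we may take $D=\pi$. From now on,
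\[
N\geq2,\qquad \nu=N-1,\qquad\gamma=1/\nu .
\]
We need the following case of the Sobolev localization theorem of Cavalletti and Mondino. For manifolds and convex bodies, it also follows from \cite{Kl}.

\begin{proposition}[\cite{CM}]\label{needles}
Suppose that $S_q(\lambda)$ holds for every probability density $J$ supported on a subinterval of $[0,\pi]$ on which $J^\gamma$ is concave. Then it holds on every $\CD(0,N)$ space of diameter at most $\pi$.
\end{proposition}

For $a>0$, put $b=a+\pi$. The \emph{truncated cone} $\mu_a$ is the probability measure on $[a,b]$ with density proportional to $r^\nu$. The next statement is in the spirit of the reductions in \cite{FG1,Ca}. Its proof takes place on a finite grid and follows the three steps of \cite{Ar}.

\begin{proposition}\label{reduction}
For every $q>2$, the constant $\alpha_q(N,\pi)$ is the supremum of those $\lambda$ for which all the measures $\mu_a$, $a>0$, satisfy $S_q(\lambda)$.
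\end{proposition}

\begin{proof}
Each $\mu_a$ defines a $\CD(0,N)$ space of diameter $\pi$, which gives one inequality. For the other, assume that all $\mu_a$ satisfy $S_q(\lambda)$, and let $J$ be as in Proposition \ref{needles}. By approximation, it suffices to consider $f\in C^1[0,\pi]$. Define the continuous functions
\[
F=f^2+\frac{q-2}{\lambda}f'^2,\qquad G=|f|^q .
\]
We have to show that
\begin{equation}\label{FG}
\int FJ\,dx\geq\Big(\int GJ\,dx\Big)^{2/q}.
\end{equation}

\noindent\textbf{STEP I:} Passage to an extremal sequence.

For large $L$, let $x_z=z\pi/L$, and let $w_L$ be the probability sequence on $\llbracket0,L\rrbracket$ proportional to $J(x_z)$. It is $\gamma$-concave, and $\sum_zw_L(z)\delta_{x_z}$ converges weakly to $J\,dx$. Let $\mathcal P_L$ be the set of $\gamma$-concave probability sequences $w$ on $\llbracket0,L\rrbracket$ such that
\[
\sum_zG(x_z)w(z)=\sum_zG(x_z)w_L(z).
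\]
A sequence is $\gamma$-concave exactly when $w^\gamma$ lies above each chord joining two points where $w>0$. This condition is closed, so $\mathcal P_L$ is compact. Among the minimizers of $\sum_zF(x_z)w(z)$ on $\mathcal P_L$, choose one, $\tilde w_L$, for which $\sum_zw(z)^2$ is largest.

\medskip
\noindent\textbf{STEP II:} $\tilde w_L$ has at most $2$ degrees of freedom.

Suppose it has three, given by $W_1,W_2,W_3$. Some non-zero linear combination $W$ of these satisfies
\[
\sum_zW(z)\tilde w_L(z)=0,\qquad\sum_zG(x_z)W(z)\tilde w_L(z)=0 .
\]
For small $\epsilon>0$, both sequences $\tilde w_L(1\pm\epsilon W)$ lie in $\mathcal P_L$. Their average is $\tilde w_L$, so both are minimizers. One of them has a strictly larger sum of squares, a contradiction.

\medskip
\noindent\textbf{STEP III:} The extremals converge to a truncated cone or a point mass.

By Theorem \ref{structure}, $\tilde w_L(z)$ is proportional to $u_L(x_z)^\nu$ on the grid points of some interval $[s_L,t_L]$, and vanishes elsewhere. Here $u_L$ is affine and positive on $[s_L,t_L]$, and we normalize its maximum there to be $1$. Pass to a subsequence along which $s_L\to s$, $t_L\to t$, and the values $u_L(s_L)$, $u_L(t_L)$ converge. Then $\sum_z\tilde w_L(z)\delta_{x_z}$ converges weakly to a probability measure $\eta$, and by Step I,
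\[
\int G\,d\eta=\int GJ\,dx,\qquad\int F\,d\eta\leq\int FJ\,dx .
\]
It is therefore enough to prove (\ref{FG}) for $\eta$.

If $s=t$, then $\eta$ is a point mass, and we use $F\geq G^{2/q}$. If $s<t$, then $\eta$ has density proportional to $u^\nu$ on $[s,t]$, for a non-zero, non-negative affine function $u$. Thus $\eta$ is the image, under a $1$-Lipschitz affine map, of $\mu_a$ for some $a\in[0,\infty]$. Here $\mu_\infty$ denotes the uniform measure on $[0,\pi]$. The inequality $S_q(\lambda)$ extends to $a=0$ and $a=\infty$, because the densities, translated to $[0,\pi]$, converge uniformly. It is also preserved by $1$-Lipschitz maps. This proves (\ref{FG}).
\end{proof}

The following is proved in Section \ref{S4}.

\begin{proposition}\label{extremals}
The measure $\mu_a$ satisfies $S_q(1)$ in each of these cases:
\begin{enumerate}[(I)]
\item $N\geq2$ and $2<q\leq\frac{6N-2}{3N-5}$;
\item $N>2$, $q=2^*$ and $b^2-a^2\leq N$;
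\item $N\geq100$, $q=2^*$ and $b^2-a^2>N$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{main} and \ref{low}]
The uniform measure on $[0,\pi]$ has spectral gap $1$, so $\alpha_q(N,\pi)\leq1$. Propositions \ref{reduction} and \ref{extremals} give the reverse inequality in the range of Theorem \ref{low}(i), and also for $q=2^*$ and every real $N\geq100$. If $N\geq100$ and $2<q<2^*$, then $q$ is the critical exponent of $N'=2q/(q-2)>N$. Since $\CD(0,N)$ implies $\CD(0,N')$, Theorem \ref{main} follows.

For Theorem \ref{low}(ii), let $\Omega\subset\R^n$ consist of the points $x$ with $|x|\leq D$ whose angle with a fixed axis is at most $\pi/6$. This is a convex body of diameter $D$. Radial functions have the same averages over $\Omega$ as over the ball of radius $D$.

Suppose that $\Omega$ satisfies $S_q(\lambda)$ with $q=2n/(n-2)$. Apply it to $f(x/\delta)$, where $f$ is smooth, radial and compactly supported, and let $\delta\to0$. The $L^2$ term is of lower order, and we get
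\[
\frac{(n-2)\lambda}{4}\,|B^n|^{2/n}D^2\,\|f\|^2_{L^q(\R^n)}\leq\int_{\R^n}|\nabla f|^2\,dx ,
\]
where $B^n$ is the unit ball. By \cite{Au,Ta}, the infimum of $\int|\nabla f|^2/\|f\|_q^2$ over such $f$ is $\frac{n(n-2)}4|S^n|^{2/n}$. Hence
\[
\lambda D^2\leq n\big(|S^n|/|B^n|\big)^{2/n}.
\]
The right-hand side equals $3(3\pi/2)^{2/3}<8.5$ for $n=3$, and $16/\sqrt3<9.3$ for $n=4$. Both numbers are less than $\pi^2$.
\end{proof}

\section{Proof for extremals}\label{S4}

Cases (I) and (III) of Proposition \ref{extremals} are proved by contradiction, with a common starting point. Suppose that $\mu_a$ violates $S_q(1)$. Then
\[
\kappa=\inf\Big\{\int\big((q-2)f'^2+f^2\big)\,d\mu_a:\ f\in H^1(a,b),\ \|f\|_{L^q(\mu_a)}=1\Big\}<1 .
\]
Since $a>0$, the weight is smooth and positive. As $H^1(a,b)$ embeds compactly in $C[a,b]$, there is a minimizer $f\geq0$, and $\kappa>0$. The minimizer is not constant, because $\kappa<1$. It is of class $C^2$ and solves
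\begin{equation}\label{EL}
(q-2)\Big(f''+\frac\nu rf'\Big)=f-\kappa f^{q-1},\qquad f'(a)=f'(b)=0 .
\end{equation}
At a zero of $f$ we would also have $f'=0$, which would force $f\equiv0$ by uniqueness for (\ref{EL}). So $f$ is positive and smooth. Put
\[
m=\frac{q+2}{q-2},\qquad v=(\kappa f^{q-2})^{-1/2},\qquad Y=\frac{v'}v,\qquad\psi=r^{\nu/2}v^{-m/3}v' .
\]
Then $\psi\not\equiv0$ and $\psi(a)=\psi(b)=0$. Note that $q=2^*$ corresponds to $m=\nu$.

The passage to a power of $f$ is familiar from rigidity theorems such as \cite{BV}. Turning the derivative of a Neumann solution into a Dirichlet solution is the device of Payne and Weinberger \cite{PW}. Here the factor $v^{-m/3}$ removes the first-order term, although the equation is nonlinear. The identities we need are collected in the next lemma, which is verified in the appendix.

\begin{lemma}\label{identities}
\begin{enumerate}[(a)]
\item We have $\psi''=(P-1)\psi$, where
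\[
P=\Big(\frac{\nu}{2r}-\frac m3Y\Big)^2+\frac{\nu}{2r^2}-\frac{\nu Y}{r}+\frac m3Y^2 .
\]
\item Let $m=\nu$. Regard $\theta=1-\frac23rY$ and $\phi=r^{-1/2}\psi$ as functions of $t=\log r$, and denote $t$-derivatives by dots. Then
\begin{align}
r^2P&=\frac\nu4\big((\nu+3)\theta^2-1\big),\label{b1}\\
\ddot\phi&=\Big(\frac{\nu(\nu+3)}4\theta^2-\frac{\nu-1}4-r^2\Big)\phi,\label{b2}\\
\frac{d}{dt}\big[(1+2\theta)\phi^2\big]&=6\theta\phi\dot\phi+(\nu-3)\theta(1-\theta)\phi^2.\label{b3}
\end{align}
\end{enumerate}
\end{lemma}

Multiply the equation in (a) by $\psi$ and integrate. Since $b-a=\pi$, Wirtinger's inequality gives
\begin{equation}\label{key}
\int_a^bP\psi^2\,dr=\int_a^b\psi^2\,dr-\int_a^b\psi'^2\,dr\leq0 .
\end{equation}

\medskip
\noindent\underline{\textit{CASE I}:} When $q\leq\frac{6N-2}{3N-5}$.
\medskip

This condition is equivalent to $m\geq\frac32\nu$. Hence
\[
P\geq\frac\nu2\Big(\frac1r-Y\Big)^2\geq0 .
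\]
At an endpoint of a component of $\{\psi\neq0\}$ we have $Y=0$, so $P>0$ near that point. Thus $\int P\psi^2\,dr>0$, contradicting (\ref{key}).

\medskip
\noindent\underline{\textit{CASE II}:} When $q=2^*$ and $b^2-a^2\leq N$.
\medskip

We compare directly with a sphere, as in \cite{Il,BBG}. Let $Z=\int_0^\pi\sin^\nu t\,dt$, and let $\sigma_N$ be the measure $Z^{-1}\sin^\nu t\,dt$ on $[0,\pi]$. For every real $N>2$, the measure $\sigma_N$ satisfies $S_{2^*}(N)$; see \cite[Section 6.8]{BGL} or \cite{CM}. It therefore suffices to show that the increasing map $r(t)$ which transports $\sigma_N$ to $\mu_a$ satisfies $r'\leq\sqrt N$. Indeed, we may then apply that inequality to $f\circ r$.

Let $V=\int_a^br^\nu\,dr$, and define $R>0$ by $R^\nu=V/(Z\sqrt N)$. The map satisfies
\begin{equation}\label{transport}
r(0)=a,\qquad r'(t)=\sqrt N\Big(\frac{R\sin t}{r(t)}\Big)^\nu .
\end{equation}
For $|t-\pi/2|\leq N^{-1/2}$, we have $\sin^\nu t\geq(1-\frac1{2N})^\nu\geq\frac12$. So $Z\sqrt N\geq1$. Also, $V\leq b^N/N$, and $\pi b\leq\pi(a+b)=b^2-a^2\leq N$. It follows that $R^\nu\leq b^\nu/\pi$, and in particular $R<b$.

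We claim that $r(t)>R\sin t$ for all $t$. Otherwise, there is a first point $t_0>0$ with $r(t_0)=R\sin t_0$. At this point $r'(t_0)\leq R\cos t_0$, while $r'(t_0)=\sqrt N$ by (\ref{transport}). Therefore
\[
R^2=R^2\cos^2t_0+R^2\sin^2t_0\geq N+a^2\geq b^2,
\]
a contradiction. The claim and (\ref{transport}) give $r'\leq\sqrt N$.

\medskip
\noindent\underline{\textit{CASE III}:} When $q=2^*$, $N\geq100$ and $b^2-a^2>N$.
\medskip

Now $P$ is negative wherever $\theta$ is close to $0$. Inequality (\ref{key}) forces $\theta$ to be small on average, and we will show that this is incompatible with (\ref{b3}).

All integrals and $L^2$ norms below are taken with respect to $dt$ on $[\log a,\log b]$. The length of this interval is $\ell=\log(b/a)$, and $\phi$ vanishes at both ends. The identities for $\phi$ are homogeneous, so we may multiply $\phi$ by a constant and assume that $\|\phi\|=1$. Since $r^{-2}\psi^2\,dr=\phi^2\,dt$ up to this constant, (\ref{key}) and (\ref{b1}) give
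\begin{equation}\label{small}
\|\theta\phi\|^2\leq\frac1{\nu+3}=\frac1{N+2}.
\end{equation}
Define
\[
\zeta(t)=t-\int s\,\phi(s)^2\,ds,\qquad\sigma=\|\zeta\phi\|,\qquad B=b^2+\frac N4 .
\]
By the definition of $\zeta$ and integration by parts,
\begin{equation}\label{moments}
\int\zeta\phi^2=0,\qquad\int\zeta\phi\dot\phi=-\frac12,\qquad\int\zeta^2\phi\dot\phi=0 .
\end{equation}

Multiply (\ref{b3}) by $\zeta$ and integrate by parts on the left. After rearranging,
\[
1=-\int\theta\phi\,\big(U-(\nu-3)\zeta\theta\phi\big),\qquad\text{where}\quad U=2\phi+6\zeta\dot\phi+(\nu-3)\zeta\phi .
\]
Put $y=(\nu-3)\|\zeta\theta\phi\|$. By (\ref{small}) and two applications of the Cauchy--Schwarz inequality,
\begin{equation}\label{lower}
N+2\leq(\|U\|+y)^2\leq\frac{10}9\big(\|U\|^2+9y^2\big).
\end{equation}

We now bound the right-hand side. By (\ref{moments}),
\[
\|U\|^2=4-12+36\|\zeta\dot\phi\|^2+(\nu-3)^2\sigma^2 .
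\]
Integrating by parts and using (\ref{b2}), we find
\[
\|\zeta\dot\phi\|^2=1-\int\zeta^2\phi\ddot\phi\leq1+B\sigma^2-\frac{\nu(\nu+3)}4\|\zeta\theta\phi\|^2\leq1+B\sigma^2-\frac{y^2}4 .
\]
Therefore
\begin{equation}\label{upper}
\|U\|^2+9y^2\leq28+(36B+N^2)\sigma^2 .
\end{equation}

To estimate $\sigma$, let $x$ denote the distance from $t$ to the midpoint of the interval. On either half $H$ of the interval, $\phi(t)^2\leq(\frac\ell2-x)\int_H\dot\phi^2$. Moreover, $\int_0^{\ell/2}x^2(\frac\ell2-x)\,dx=\ell^4/192$, and (\ref{b2}) gives $\|\dot\phi\|^2\leq B$. A variance is at most the second moment about any point, so
\begin{equation}\label{variance}
\sigma^2\leq\int x^2\phi^2\leq\frac{\ell^4}{192}\|\dot\phi\|^2\leq\frac{B\ell^4}{192}.
\end{equation}

It remains to insert numbers. From $b-a=\pi$ and $b^2-a^2>N\geq100$, we get
\[
a>\frac{N-\pi^2}{2\pi},\qquad b>\frac{N+\pi^2}{2\pi},\qquad\frac ba=1+\frac\pi a<1.22 .
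\]
The inequality $\log\xi\leq(\xi-1)/\sqrt\xi$, valid for $\xi\geq1$, gives $\ell\leq\pi/\sqrt{ab}$. Hence
\[
N\ell<\frac{2\pi^2}{\sqrt{1-\pi^4/N^2}}<20,\qquad B\ell^2\leq\pi^2\,\frac ba+\frac{(N\ell)^2}{4N}<13.1 .
\]
By (\ref{upper}) and (\ref{variance}),
\[
\|U\|^2+9y^2\leq28+\big(36B\ell^2+N^2\ell^2\big)\frac{B\ell^2}{192}<28+(471.6+400)\,\frac{13.1}{192}<88 .
\]
Now (\ref{lower}) yields $N+2<98$, contrary to $N\geq100$. This completes the proof of Proposition \ref{extremals}.\qed

\section*{Appendix: Some differential identities}

\begin{proof}[Proof of Lemma \ref{identities}]
(a) The function $f$ is a constant multiple of $v^{-\beta}$, where $\beta=\frac2{q-2}$ and $\beta+1=\frac{m+1}2$. Thus
\[
\frac{f'}f=-\beta\frac{v'}v,\qquad\frac{f''}f=-\beta\frac{v''}v+\beta(\beta+1)\frac{v'^2}{v^2},\qquad\kappa f^{q-2}=v^{-2}.
\]
Dividing (\ref{EL}) by $f$ and substituting, we obtain
\[
v\Big(v''+\frac\nu rv'\Big)-\frac{m+1}2v'^2+\frac12(v^2-1)=0 .
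\]
Differentiate this equation and divide by $v$. With $p=v'$, the result is
\begin{equation}\label{peq}
p''+\Big(\frac\nu r-mY\Big)p'+\Big(1-\frac\nu{r^2}+\frac{\nu Y}r\Big)p=0 .
\end{equation}
Write $\psi=gp$ with $g=r^{\nu/2}v^{-m/3}$, and let $s=g'/g=\frac\nu{2r}-\frac m3Y$. Since $Y'p=Yp'-Y^2p$, we have
\[
s'p=-\frac\nu{2r^2}p-\frac m3Yp'+\frac m3Y^2p .
\]
Consequently,
\[
\frac{\psi''}g=p''+2sp'+(s'+s^2)p=p''+\Big(\frac\nu r-mY\Big)p'+\Big(s^2-\frac\nu{2r^2}+\frac m3Y^2\Big)p .
\]
By (\ref{peq}), the right-hand side equals $(P-1)p$.

\medskip
(b) For $m=\nu$, we have $rY=\frac32(1-\theta)$ and $rs=\frac\nu2\theta$. Hence
\[
r^2P=\frac{\nu^2}4\theta^2+\nu\Big(\frac12-\frac32(1-\theta)+\frac34(1-\theta)^2\Big)=\frac{\nu^2}4\theta^2+\frac\nu4(3\theta^2-1),
\]
which is (\ref{b1}). Next, $\psi''=r^{-3/2}(\ddot\phi-\phi/4)$. So (a) reads $\ddot\phi=(\frac14+r^2P-r^2)\phi$, which is (\ref{b2}).

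Finally, $v'=\frac{3v}{2r}(1-\theta)$ gives $\phi=(1-\theta)E$, where
\[
E=\frac32\,r^{(\nu-3)/2}v^{-(\nu-3)/3}>0,\qquad\frac{\dot E}E=(\nu-3)\Big(\frac12-\frac{rY}3\Big)=\frac{\nu-3}2\,\theta .
\]
Therefore $(1+2\theta)\phi^2=3\phi^2-2\phi^3/E$. Its derivative is
\[
6\phi\dot\phi-6(1-\theta)\phi\dot\phi+2(1-\theta)\phi^2\,\frac{\dot E}E=6\theta\phi\dot\phi+(\nu-3)\theta(1-\theta)\phi^2,
\]
which is (\ref{b3}).
\end{proof}

\end{document}
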